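\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\cE}{\mathcal{E}}

\title{An Elementary Proof of the Generalized Rational Exponents Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Yang recently proved that every rational $\alpha\ge1$ is the exponent of a generalized Tur\'an number $\ex(n,H,F)$, where $H$ has diameter at most $3$ and $F$ is a single graph. Their proof depends on the random algebraic construction of Bukh and Conlon. We give a short, explicit proof that uses no outside result. For $\alpha=a/b$, the forbidden graph is two disjoint copies of $K_{b+1,b+1}$. The counting graph has diameter $2$ and consists of a clique attached to the incidence graph of the $b$-subsets of an $a$-set.
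\end{abstract}

\section{Introduction}

Write $N(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$, and call $G$ \emph{$F$-free} if $N(F,G)=0$. The \emph{generalized Tur\'an number} $\ex(n,H,F)$, whose systematic study goes back to Alon and Shikhelman~\cite{AS}, is the largest value of $N(H,G)$ over all $F$-free graphs $G$ on $n$ vertices. The case $H=K_2$ is the ordinary Tur\'an number $\ex(n,F)$.

Erd\H{o}s and Simonovits~\cite{Erdos} conjectured that each rational $\beta\in(1,2)$ satisfies $\ex(n,F)=\Theta(n^\beta)$ for some graph $F$. Bukh and Conlon~\cite{BC} used random polynomials to prove this with a finite family in place of $F$. A proof of the full conjecture was found in 2026 by GPT-6 Astra~\cite{AB} and is presented by Conlon et al.~\cite{CJJ}. The survey of Gerbner and Palmer~\cite{GP} asks for the following analogue.

\begin{conjecture}[Generalized rational exponents conjecture]\label{conj}
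Each rational $\alpha\ge1$ satisfies $\ex(n,H,F)=\Theta(n^\alpha)$ for some pair of graphs $H,F$.
\end{conjecture}

Versions with a finite forbidden family were obtained by English, Halfpap and Krueger~\cite{EHK}, English and Spiro~\cite{ES}, and van der Beek and Bishnoi~\cite{vBB}. Hou and Yang~\cite{HY} proved Conjecture~\ref{conj} itself, with $\diam(H)\le3$. They pass from edges to triangles in the Bukh--Conlon theorem, merge the forbidden family into one graph, and raise the exponent with pendant leaves. Hu, Liu and Wu~\cite{HLW} then showed, among other things, that one can have $\diam(H)=2$ and $F$ connected. Their starting point is the theorem of~\cite{EHK}, an extension of the Bukh--Conlon method to cliques. In both proofs, therefore, the fractional exponent is imported from a random algebraic construction.

We show that no such input is needed. Let $2J$ denote the union of two vertex-disjoint copies of a graph $J$. Taking $a/b=\alpha$ in the next statement gives the theorem of Hou and Yang in full.

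\begin{theorem}\label{thm:main}
For all integers $a\ge b\ge1$, there is a graph $H$ with $\diam(H)\le2$ such that
\[
\ex(n,H,2K_{b+1,b+1})=\Theta(n^{a/b}).
\]
\end{theorem}

The exponent comes from the fact that $m$ points have about $m^b$ subsets of size $b$ and about $m^a$ subsets of size $a$. In our host graph the $b$-subsets are vertices, and every $a$-subset gives a copy of $H$. Conversely, in any graph without $2K_{b+1,b+1}$, the copies of $H$ are governed by the $a$-cliques of a $b$-uniform hypergraph with at most $n$ edges, and there are at most $n^{a/b}$ of these.

Two ideas are borrowed. From Hou and Yang~\cite[Section~4]{HY} we take the device of giving $H$ a clique with one vertex fewer than $F$, which forces that clique to be unique in the host. Using small subsets of an auxiliary set as vertices, in order to obtain a fractional exponent, is an idea we recall from Frankl's work on set systems with restricted intersections~\cite{Frankl}.

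Section~\ref{sec:KK} proves the bound on hypergraph cliques, Section~\ref{sec:construction} gives the construction, and Section~\ref{sec:upper} gives the upper bound. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:remarks}, which is not needed for the theorem, explains how to make $F$ connected.

\section{The Kruskal--Katona bound}\label{sec:KK}

This section contains our only tool, a weak form of the Kruskal--Katona theorem~\cite{Katona,Kruskal}. We include a proof, which follows the pattern of Keevash's induction~\cite{Keevash}. Given a finite family $\cE$ of $b$-sets and an integer $a\ge b$, an \emph{$a$-clique of $\cE$} is an $a$-set all of whose $b$-subsets belong to $\cE$.

\begin{lemma}\label{lem:KK}
For $a\ge b\ge1$, a finite family $\cE$ of $b$-sets has at most $|\cE|^{a/b}$ $a$-cliques.
\end{lemma}

\begin{proof}
We use induction on $a$. The cases $b=1$ and $a=b$ are clear, so let $a>b\ge2$. Order the ground set linearly. For each element $v$, let $k_v$ count the $a$-cliques with least element $v$, and put
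\[
\cE_v:=\{B\setminus\{v\}: B\in\cE,\ \min B=v\}.
\]
Deleting $v$ from such a clique leaves an $(a-1)$-clique of both $\cE_v$ and $\cE$. By induction, $k_v\le|\cE_v|^{(a-1)/(b-1)}$ and $k_v\le|\cE|^{(a-1)/b}$. Hence
\[
k_v=k_v^{\frac{b-1}{a-1}}\,k_v^{\frac{a-b}{a-1}}\le|\cE_v|\,|\cE|^{\frac{a-b}{b}}.
\]
Summing over $v$ and using $\sum_v|\cE_v|=|\cE|$ proves the lemma.
\end{proof}

\section{Constructing the counting graph and the host}\label{sec:construction}

In this section we define one sequence of graphs that supplies both $H$ and the lower bound. From now on, fix $a\ge b\ge1$ and set
\[
s:=b+1,\qquad q:=4s-1,\qquad F:=2K_{s,s}.
\]
For $m\ge a$, build the graph $G_m$ as follows.
\begin{enumerate}[(i)]
\item Take a clique $Q$ on $q$ vertices, a subset $Z\subseteq Q$ of size $b$, and a vertex $z\in Z$.
\item Add $m$ vertices $1,\dots,m$, called \emph{points}, and join each of them to all of $Z$.
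\item For each $b$-set $B$ of points, add a \emph{set vertex} $y_B$ with neighborhood $B\cup\{z\}$.
\end{enumerate}
The counting graph is
\[
H:=G_a.
\]
Since $z$ is adjacent to every other vertex, $\diam(H)\le2$.

\begin{lemma}\label{lem:free}
Every $G_m$ is $F$-free.
\end{lemma}

\begin{proof}
Let $K$ be a copy of $K_{s,s}$ in $G_m$. If $K$ contains a set vertex $y_B$, then the opposite side of $K$ must be $B\cup\{z\}$, because $y_B$ has exactly $s$ neighbors. But the common neighborhood of $B\cup\{z\}$ is $(Z\setminus\{z\})\cup\{y_B\}$, which has only $b<s$ vertices. So $K$ contains no set vertex. A point has only $b<s$ neighbors that are not set vertices, so $K$ contains no point either. Thus $K$ lies in $Q$. As $|Q|<4s$, there is no room for two disjoint copies.
\end{proof}

\section{Bounding the number of copies}\label{sec:upper}

We now prove the matching upper bound. An \emph{embedding} of $H$ in $G$ is an injective map $V(H)\to V(G)$ that sends edges to edges.

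\begin{lemma}\label{lem:upper}
There are at most $q!\,a!\,b^{\binom ab}\,n^{a/b}$ embeddings of $H$ in any $F$-free graph $G$ on $n$ vertices.
\end{lemma}

\begin{proof}
We may assume that $G$ has a $q$-clique $C$, since otherwise there is no embedding.

\begin{claim}\label{clm}
The clique $C$ is the only $q$-clique of $G$, and any $s$ vertices of $G$ have at most $b$ common neighbors outside $C$.
\end{claim}

\begin{proof}
If either assertion fails, then some copy of $K_{s,s}$ has a vertex outside $C$. This copy misses at least $q-(2s-1)=2s$ vertices of $C$. Those vertices span a second copy of $K_{s,s}$, so $G$ contains $F$, a contradiction.
\end{proof}

Every embedding $\varphi$ therefore maps $Q$ onto $C$, and maps all points and set vertices outside $C$. Fix the restriction of $\varphi$ to $Q$, for which there are $q!$ choices.

Next we place the points. For each vertex $v\notin C$, let $S_v$ be the set of common neighbors of the $s$ vertices $\varphi(Z)\cup\{v\}$ that lie outside $C$. Claim~\ref{clm} gives $|S_v|\le b$. Put
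\[
\cE:=\{S_v: v\notin C,\ |S_v|=b\},\qquad\text{so that}\qquad|\cE|\le n.
\]
This family depends only on the restriction already fixed. Any $b$-set $B$ of points is completely joined in $H$ to $Z\cup\{y_B\}$, so $\varphi(B)=S_{\varphi(y_B)}\in\cE$. The images of the $a$ points thus form an $a$-clique of $\cE$. By Lemma~\ref{lem:KK}, the points can be placed in at most $a!\,n^{a/b}$ ways.

Finally, $\varphi(y_B)$ is a common neighbor outside $C$ of the $s$ vertices $\varphi(B\cup\{z\})$. By Claim~\ref{clm}, this leaves at most $b$ choices for each of the $\binom ab$ set vertices.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H=G_a$, which has diameter at most $2$. Each copy of $H$ is the image of an embedding, so Lemma~\ref{lem:upper} gives $\ex(n,H,F)=O(n^{a/b})$.

For the lower bound, let $n$ be large and put $m:=\lfloor(n/3)^{1/b}\rfloor$. The graph $G_m$ has $q+m+\binom mb\le q+2m^b\le n$ vertices. It is $F$-free by Lemma~\ref{lem:free}, and remains so when we add isolated vertices to reach order $n$. Each $a$-set $A$ of points, together with $Q$ and the vertices $y_B$ with $B\subseteq A$, spans a different copy of $H$. Hence
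\[
\ex(n,H,F)\ge\binom ma=\Omega(n^{a/b}).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof treats all $\alpha\ge1$ at once, and its forbidden graph depends only on the denominator $b$. Hou and Yang~\cite[Question~7.1]{HY} asked whether the forbidden graph can be connected, and Hu, Liu and Wu~\cite{HLW} showed that it can. The same graph $H$ gives an elementary proof of this as well. As in~\cite{HLW}, a path of length two keeps the neighborhoods of different cliques apart. Doubling $a$ and $b$ if necessary, we may assume that $b\ge2$.

\begin{prop}
Let $a\ge b\ge2$, and let $F'$ be the connected graph formed from $2K_{s,s}$ by adding a vertex with one neighbor in each component. Then $\ex(n,H,F')=\Theta(n^{a/b})$.
\end{prop}

\begin{proof}
The lower bound holds because $F\subseteq F'$. Let $G$ be an $F'$-free graph on $n$ vertices. Call a $q$-clique \emph{active} if it is the image of $Q$ under some embedding of $H$. For an active clique $C$, let $U_C$ be the set of vertices outside $C$ with a neighbor in $C$. Observe that
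\begin{equation}\label{eq:star}
\text{no copy of $K_{s,s}$ has between $1$ and $2s-2$ vertices in $C$,}
\end{equation}
since otherwise $2s+1$ unused vertices of $C$ would extend it to $F'$. In particular, any $s$-set that meets $C$ has at most $b$ common neighbors outside $C$. The count in Lemma~\ref{lem:upper} uses only such $s$-sets, and needs $S_v$ only for $v\in U_C$. So $O(|U_C|^{a/b})$ embeddings map $Q$ onto $C$.

Suppose that distinct active cliques $C$ and $D$ intersect. Then \eqref{eq:star}, applied to copies of $K_{s,s}$ in $D$, forces $|D\setminus C|=1$. Thus $C\cup D$ has $4s$ vertices and at most one non-edge. As $C$ is active and $a\ge b\ge2$, the image $p$ of some point lies outside $C\cup D$ and has two neighbors in $C$. Split $C\cup D$ into two $2s$-sets, each containing a neighbor of $p$. Both sets span a $K_{s,s}$, so together with $p$ they give $F'$, a contradiction.

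Distinct active cliques $C$ and $D$ are therefore disjoint. So are $U_C$ and $U_D$, since a vertex in both would form $F'$ with $C$ and $D$. Hence $\sum_C|U_C|^{a/b}\le n^{a/b}$, and the upper bound follows.
\end{proof}

Our method relies on the freedom to choose $H$. It says nothing about which exponents occur for a prescribed counting graph, such as $K_2$.

\begin{thebibliography}{99}

\bibitem{AB} T.~Adamczewski and T.~F. Bloom. FrontierMath Erd\H{o}s. arXiv:2609.25050, 2026.

\bibitem{AS} N.~Alon and C.~Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem{vBB} B.~van der Beek and A.~Bishnoi. Rational exponents for generalized Tur\'an numbers. arXiv:2510.19621, 2025.

\bibitem{BC} B.~Bukh and D.~Conlon. Rational exponents in extremal graph theory. \emph{J. Eur. Math. Soc.}, 20:1747--1757, 2018.

\bibitem{CJJ} D.~Conlon, O.~Janzer, T.~Jiang, J.~Kim, J.~Lee, H.~Liu, S.~Longbrake, and L.~Yepremyan. A proof of the rational exponents conjecture. arXiv:2610.18713, 2026.

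\bibitem{EHK} S.~English, A.~Halfpap, and R.~A. Krueger. Rational exponents for cliques. \emph{SIAM J. Discrete Math.}, 39:1246--1268, 2025.

\bibitem{ES} S.~English and S.~Spiro. Rational exponents for general graphs. arXiv:2506.19061, 2025.

\bibitem{Erdos} P.~Erd\H{o}s. On the combinatorial problems which I would most like to see solved. \emph{Combinatorica}, 1:25--42, 1981.

\bibitem{Frankl} P.~Frankl. All rationals occur as exponents. \emph{J. Combin. Theory Ser. A}, 42:200--206, 1986.

\bibitem{GP} D.~Gerbner and C.~Palmer. Survey of generalized Tur\'an problems---counting subgraphs. \emph{Electron. J. Combin.}, Dynamic Survey DS27, 2026.

\bibitem{HY} J.~Hou and C.~Yang. On the generalized rational exponents conjecture. arXiv:2608.19923, 2026.

\bibitem{HLW} J.~Hu, Z.~Liu, and C.~Wu. Universality of rational exponents in generalized Tur\'an problems. arXiv:2612.32106, 2026.

\bibitem{Katona} G.~O.~H. Katona. A theorem of finite sets. In \emph{Theory of Graphs (Tihany, 1966)}, pages 187--207. Academic Press, 1968.

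\bibitem{Keevash} P.~Keevash. Shadows and intersections: stability and new proofs. \emph{Adv. Math.}, 218:1685--1703, 2008.

\bibitem{Kruskal} J.~B. Kruskal. The number of simplices in a complex. In \emph{Mathematical Optimization Techniques}, pages 251--278. Univ. of California Press, 1963.

\end{thebibliography}
\end{document}
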